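\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\f}{\mathfrak f}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\vv}{\mathsf v}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}
\title[Transfer Krull Orders in Krull Domains]{A Characterization of Transfer Krull Orders in Krull Domains with Arbitrary Class Group}
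\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OO$ be a Noetherian domain whose integral closure $R$ is a finite $\OO$-module and has a prime divisor in every nonzero class. We prove that $\OO$ is transfer Krull if and only if the block homomorphism of $R$ restricts to a transfer homomorphism on $\OO$. The class group, the residue rings and the dimension are arbitrary. For orders in Dedekind domains, and more generally under Serre's condition $(S_2)$, we express this by explicit conditions on the localizations. This extends a theorem of Rago on Dedekind domains with torsion class group and orders of finite index. Examples show that our remaining hypotheses cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Krull domain and let $G_0\subseteq\Cl(R)$ be the set of classes containing prime divisors. Replacing the prime divisors of an element by their classes gives the block homomorphism $\bb\colon R^\bullet\to\mathcal B(G_0)$ onto the monoid of zero-sum sequences over $G_0$. It is a transfer homomorphism, so it reduces questions on lengths of factorizations in $R$ to combinatorial questions on $G_0$ (\cite{GH}). The same reduction is available for every transfer Krull domain, that is, for every domain with a transfer homomorphism to some Krull monoid. Since the work of Smertnig on maximal orders in central simple algebras \cite{Sm}, this property has been examined for many classes of rings (see the survey \cite{GZ}).

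For a Noetherian domain $\OO$, the natural Krull domain to compare with is its integral closure $R$. Sufficient conditions for an inclusion of domains to be a transfer homomorphism are given in \cite[Proposition 3.7.5]{GH} and in \cite{BR,BP}. Necessary conditions are harder to obtain, because the definition says nothing about the target monoid. Bashir and Reinhart \cite{BR} characterized the transfer Krull monoids whose root closure is factorial or half-factorial, and showed that their criteria fail when the root closure is merely Krull.

The closest earlier result is due to Rago \cite[Theorem 1]{Ra}, building on his work on half-factorial orders \cite{Ra0}. He characterized the transfer Krull orders $\OO$ with conductor $\f$ in a Dedekind domain $R$ under the following assumptions: $\Cl(R)$ is a torsion group, $R/\f$ is finite, every class of $\Cl(R)$ contains a prime ideal coprime to $\f$ and, if $|\Cl(R)|=2$, so does every class of $\Pic(\OO)$. He left open whether the last assumption is needed.

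In the present paper we retain only a weakened form of the third assumption, and we allow any dimension. By an \emph{order} in a Krull domain $R$ we mean a Noetherian subring $\OO$ with the same quotient field such that $R$ is a finitely generated $\OO$-module. Thus the orders are precisely the Noetherian domains with finite integral closure.

\begin{theorem}\label{main}
Let $\OO$ be an order in a Krull domain $R$ such that every nonzero class of $\Cl(R)$ contains a prime divisor. Then $\OO$ is transfer Krull if and only if the block homomorphism of $R$ restricts to a transfer homomorphism $\OO^\bullet\to\mathcal B(G_0)$. If this holds and $|\Cl(R)|\ne2$, then $\OO\cdot R^\times=R$.
\end{theorem}

In particular, each element of such a transfer Krull order has the same set of lengths in $\OO$ and in $R$. The hypothesis holds for polynomial rings over Krull domains (\cite[Theorem 14.3]{Fo}) and for normal domains that are finitely generated over $\Z$ (\cite{Ka99}). It also holds for the coordinate ring of an elliptic curve with its origin removed. Over $\mathbb C$, no proper order in this Dedekind domain satisfies any of the first three assumptions above.

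The criterion becomes explicit if $\OO$ satisfies $(S_2)$, which means that its nonzero principal ideals have no embedded primes. Let $K$ be the quotient field and $\mathfrak X(\OO)$ the set of height-one primes of $\OO$. Let $\mathcal C(\OO)$ be the cokernel of
\[
K^\times\longrightarrow\bigoplus_{\p\in\mathfrak X(\OO)}K^\times/\OO_\p^\times .
\]
In dimension one, $(S_2)$ always holds and $\mathcal C(\OO)=\Pic(\OO)$. A \emph{local atom} is an atom $u$ of some $\OO_\p$ with $\p\in\mathfrak X(\OO)$. Placed in the summand of index $\p$, it has a class $[u]\in\mathcal C(\OO)$. If just one prime of $R$ lies over $\p$, then $\vv_\p$ denotes its valuation.

\begin{theorem}\label{explicit}
Let $\OO\subseteq R$ be as in Theorem \ref{main}. Suppose that $R$ is a Dedekind domain or, more generally, that $\OO$ satisfies $(S_2)$.
\begin{enumerate}
\item If $|\Cl(R)|\ne2$, then $\OO$ is transfer Krull precisely when
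\begin{itemize}
\item[(a)] $\OO\cdot R^\times=R$, and
\item[(b)] every local atom $u\in\OO_\p$ has $\vv_\p(u)=1$.
\end{itemize}
In this case $\OO^\bullet\hookrightarrow R^\bullet$ is a transfer homomorphism.
\smallskip
\item If $|\Cl(R)|=2$, then $\OO$ is transfer Krull precisely when
\begin{itemize}
\item[(a)] $\mathcal C(\OO)$ is an elementary $2$-group, and the set of nonzero classes of local atoms is a basis of it, and
\item[(b)] just one prime $P$ of $R$ lies over each $\p\in\mathfrak X(\OO)$, and for every atom $u\in\OO_\p$ either $\vv_\p(u)=1$, or else $\vv_\p(u)=2$, $[u]=0$ and $P$ is not principal.
\end{itemize}
In this case $\OO$ is half-factorial.
\end{enumerate}
\end{theorem}

The conditions in (1) are those found by Rago. The conditions in (2) reduce to his if $|\Pic(\OO)|=2$, but the Picard group can be larger. Example \ref{ex1} shows this, and so his assumption on $\Pic(\OO)$ is indeed needed for his statement. Theorem \ref{main} can fail when a single nonzero class contains no prime divisor (Example \ref{ex2}). Without $(S_2)$, the inclusion in Theorem \ref{explicit}(1) need not be a transfer homomorphism (Example \ref{ex3}). However, it is one if every nonzero class contains a prime divisor $P$ with $P+\f=R$ (Proposition \ref{inclusion}).

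\smallskip
The paper is organized as follows. Section 2 fixes the notation. In Section 3 we show that a transfer homomorphism from $\OO^\bullet$ to a Krull monoid extends to $R^\bullet$ and sends no non-unit of $R$ to a unit. In Section 4 we compare it with $\bb$ and prove Theorem \ref{main}. Section 5 treats the localizations and contains the proof of Theorem \ref{explicit}. The examples are constructed in Section 6.

\section{Notation and Preliminaries}

\subsection{Monoids and factorization theory}
Our general reference is \cite{GH}. Monoids are commutative and cancellative. For a monoid $H$ we write $H^\times$, $H_{\rm red}$, $\mathsf q(H)$ and $\mathcal A(H)$ for its unit group, reduced monoid, quotient group and set of atoms. Arithmetical notions for a domain $D$ refer to $D^\bullet=D\setminus\{0\}$.

A homomorphism $\theta\colon H\to B$ is a \emph{transfer homomorphism} if
\begin{itemize}
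\item[\textbf{(T1)}] $B=\theta(H)B^\times$ and $\theta^{-1}(B^\times)=H^\times$, and
\item[\textbf{(T2)}] whenever $u\in H$ and $\theta(u)=b_1b_2$ in $B$, we can write $u=u_1u_2$ in $H$ with $\theta(u_i)\in b_iB^\times$.
\end{itemize}
We call $H$ \emph{transfer Krull} if there is such a map with $B$ a Krull monoid. Passing to $B_{\rm red}$, we may take $B$ reduced. Krull monoids are completely integrally closed. An atomic monoid is \emph{half-factorial} if all factorizations of any given element have the same length. The length function shows that such a monoid is transfer Krull.

Let $\mathcal F(\mathcal P)$ be the free abelian monoid on a set $\mathcal P$. For $Z\in\mathcal F(\mathcal P)$, let $|Z|$ be its length and $\vv_P(Z)$ the multiplicity of $P$ in $Z$. If $G_0$ is a subset of an additive abelian group, then the elements of $\mathcal F(G_0)$ are called \emph{sequences}. Those with sum zero form the Krull monoid $\mathcal B(G_0)$. We shall use the additive functions
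\[
\|Z\|=|Z|+\vv_0(Z)\qquad\text{and}\qquad \delta_g(Z)=\vv_g(Z)-\vv_{-g}(Z).
\]
A nonempty zero-sum sequence $Z$ has $\|Z\|\ge2$. Equality holds only for the one-term sequence $0$ and the sequences $g(-g)$ with $g\ne0$, and all the functions $\delta_h$ vanish on these.

\subsection{Krull domains and orders}
Let $R$ be a Krull domain with quotient field $K$ and class group $G=\Cl(R)$. Its \emph{prime divisors} are the members of $\mathfrak X(R)$, and $G_0$ is the set of their classes. If $a\in R^\bullet$ has divisor $\partial a=P_1\cdots P_k\in\mathcal F(\mathfrak X(R))$, we put
\[
\supp(a)=\{P_1,\dots,P_k\},\qquad \bb(a)=[P_1]\cdots[P_k],
\]
and we write $\|a\|=\|\bb(a)\|$ and $\delta_g(a)=\delta_g(\bb(a))$. The map $\bb\colon R^\bullet\to\mathcal B(G_0)$ is a transfer homomorphism.

A non-unit $a\in R^\bullet$ is \emph{absolutely irreducible} if every $b\in R^\bullet$ with $\supp(b)\subseteq\supp(a)$ is associated to a power of $a$. An example is an element with divisor $P^{\ord([P])}$. The following well-known fact needs no assumption on $G$.

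\begin{lemma}\label{rays}
Every non-unit $x\in R^\bullet$ has a power that is a product of absolutely irreducible elements.
\end{lemma}

\begin{proof}
Choose a non-unit $a$ with $\supp(a)\subseteq\supp(x)$ such that first $\supp(a)$ and then $|\partial a|$ is minimal. For $b\in R^\bullet$ let $k/l$ be the minimum of $\vv_P(b)/\vv_P(a)$ over $P\in\supp(a)$. Then $b^la^{-k}\in R$, and its support misses a prime of $\supp(a)$.

If $\supp(b)\subseteq\supp(a)$, it follows that $b^la^{-k}$ is a unit. Then $ba^{-\lfloor k/l\rfloor}$ lies in $R$ and has a shorter divisor than $a$, so it is a unit too. Hence $a$ is absolutely irreducible. Taking $b=x$, we conclude by induction on $|\supp(x)|$.
\end{proof}

\begin{center}
\textit{From now on, $\OO$ is an order in the Krull domain $R$, with conductor $\f=(\OO:R)$.}
\end{center}
\smallskip

We have $\f\ne0$ and $R^\times\cap\OO=\OO^\times$. Let $\Omega$ be the finite set of associated primes of the $\OO$-module $R/\OO$. For $r\in R$, the set
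\[
\Pi(r)=\{\q\in\spec(\OO)\mid r\notin\OO_\q\}
\]
is the support of a cyclic submodule of $R/\OO$. It is therefore closed, and its minimal elements belong to $\Omega$.

We use prime avoidance in the form due to E.~Davis (\cite[Theorem 124]{Kap}): if an ideal is contained in none of finitely many prime ideals, then each of its cosets has an element outside all these primes.

\section{Absolutely irreducible elements and transfer Krull orders}

\noindent The results of this section need no hypothesis on $G$ or $G_0$.
\smallskip

\begin{center}
\textit{In this section and the next, $\theta\colon\OO^\bullet\to B$ is a transfer homomorphism to a reduced Krull monoid.}
\end{center}
\smallskip

Extend $\theta$ to a homomorphism $K^\times\to\mathsf q(B)$. For $a\in R^\bullet$ there is $c\in\OO^\bullet$ with $ca^n\in\OO$ for all $n$. Since $B$ is completely integrally closed, $\theta(a)\in B$. In particular $\theta(R^\times)=\{1\}$. For $a,b\in R^\bullet$ write $a\equiv b$ if $\theta(a)=\theta(b)$, and set
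\[
S=\OO^\bullet\cdot R^\times,\qquad T=\{t\in R^\bullet\mid\theta(t)=1\}.
\]
By \textbf{(T1)} we have $T\cap\OO=\OO^\times$, and \textbf{(T2)} gives the following lifting property.
\begin{itemize}
\item[\textbf{(L)}] If $u\in S$ and $u\equiv b_1\cdots b_n$ with $b_i\in R^\bullet$, then $u=u_1\cdots u_n$ with $u_i\in S$ and $u_i\equiv b_i$. If $u\in\OO$, then the $u_i$ can be taken in $\OO$.
\end{itemize}

The next lemma extends \cite[Lemma 5]{Ra}, where a power of $a$ is known in advance to lie in $\OO$.

\begin{lemma}\label{abs}
Every absolutely irreducible element $a$ of $R$ lies in $S\cup T$. Consequently, every $r\in R^\bullet$ has a power of the form $st$ with $s\in\OO^\bullet$ and $t\in T$.
\end{lemma}

\begin{proof}
Suppose that $\theta(a)\ne1$. Take $c\in\OO^\bullet$ with $ca^n\in\OO$ for all $n$, and fix $n>|\partial c|$. By \textbf{(L)}, $ca^n=u_0u_1\cdots u_n$ with $u_i\in\OO$ and $u_i\equiv a$ for $i\ge1$. At most $|\partial c|$ of these factors have a prime divisor outside $\supp(a)$. So some $u_i$ with $i\ge1$ is associated to a power $a^k$. Then $\theta(a)^k=\theta(a)$, which forces $k=1$ because $B$ is reduced. Thus $a\in S$. The second assertion follows from Lemma \ref{rays}.
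\end{proof}

\begin{proposition}\label{units}
We have $T=R^\times$.
\end{proposition}

\begin{proof}
Assume the contrary. Since $\OO$ is Noetherian, we can choose $t\in T\setminus R^\times$ such that the closed set $\Pi=\Pi(t)$ is minimal. It is nonempty, as $t\notin\OO$. Consider the ring
\[
C=\{r\in R\mid\Pi(r)\subseteq\Pi\}
\]
and the common ideal $\mathfrak c=(\OO:C)$ of $\OO$ and $C$. The primes of $\OO$ containing $\mathfrak c$ are exactly those in $\Pi$.

\smallskip
\emph{Claim.} For every $r\in C$ there are $r'\in r+\mathfrak c$ and $n\in\N$ such that $r'^n=s\tau$ with $s\in\OO$ and $\tau\in T\cap C$.
\smallskip

Only finitely many primes of $C$ lie over members of $(\Omega\cup\{0\})\setminus\Pi$, and none of them contains $\mathfrak c$. Choose $r'\in r+\mathfrak c$ outside all of them, and write $r'^n=s\tau$ with $s\in\OO$ and $\tau\in T$ by Lemma \ref{abs}. Let $\q\in\Omega\setminus\Pi$. Then $s\notin\q$, since otherwise a prime of $R$ over $\q$ would contain $r'$. Hence $\tau=r'^n/s\in\OO_\q$. So all minimal elements of $\Pi(\tau)$ lie in $\Pi$, which means that $\tau\in C$. This proves the claim.

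Let $\p$ be minimal in $\Pi$. We shall find $\tau\in T\cap C$ and $n\in\N$ with $t^n\tau\in\OO_\p$. This gives a contradiction, since $t^n\tau\in T\setminus R^\times$ and $\Pi(t^n\tau)\subseteq\Pi\setminus\{\p\}$.

Let $M_1,\dots,M_k$ be the primes of $C$ over $\p$. They are pairwise incomparable and induce all the primes of the Artinian ring $C_\p/\mathfrak c_\p$. Therefore every element of $M_1\cap\dots\cap M_k$ has a power in $\mathfrak c_\p\subseteq\OO_\p$.

Suppose that $k\ge2$. For each $i$ choose $j\ne i$ and apply the claim to an element of $M_i\setminus M_j$. We obtain $s_i\in\OO$ and $\tau_i\in T\cap C$ with $s_i\tau_i\in M_i\setminus M_j$. Then $s_i\notin\p$, whence $\tau_i\in M_i$. So a power of $t\tau_1\cdots\tau_k$ lies in $\OO_\p$.

Suppose that $k=1$. If $t\in M_1$, then a power of $t$ lies in $\OO_\p$. Otherwise $t$ is a unit of $C_\p$, so $rt\in\OO\setminus\p$ for some $r\in C$. Apply the claim to $r$. As $\mathfrak c\subseteq\p$, we still have $r't\in\OO\setminus\p$, and so $s\tau t^n\in\OO\setminus\p$. It follows that $s\notin M_1$, and hence $\tau t^n\in\OO_\p$.
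\end{proof}

\begin{corollary}\label{basic}
\ \begin{itemize}
\item[(i)] All absolutely irreducible elements of $R$ lie in $S$, and every element of $R^\bullet$ has a power in $S$.
\item[(ii)] $\mathcal A(\OO)\subseteq\mathcal A(R)$.
\item[(iii)] The map $\spec(R)\to\spec(\OO)$ is bijective.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) combines Lemma \ref{abs} and Proposition \ref{units}. By \textbf{(L)} and Proposition \ref{units}, an element of $\OO^\bullet$ that is a product of two non-units of $R$ is a product of two non-units of $\OO$. This gives (ii). The map in (iii) is surjective by integrality. If $Q_1,Q_2$ are primes of $R$ and $a\in Q_1\setminus Q_2$, then an associate of a power of $a$ lies in $(Q_1\cap\OO)\setminus Q_2$. So the map is injective.
\end{proof}

\section{The block homomorphism of transfer Krull orders}

\begin{center}
\textit{In this section we also suppose that every nonzero class of $G$ contains a prime divisor.}
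\end{center}
\smallskip

Our aim is to show that $\theta(a)$ determines $\bb(a)$ if $|G|\ne2$. In the setting of \cite{Ra}, and for elements coprime to $\f$, this is \cite[Lemma 8]{Ra}. The proof given there rests on the principal ideals $P^{\ord([P])}$. We start instead from factorizations of maximal length.

\begin{lemma}\label{norm}
If $a\equiv b$, then $\|a\|=\|b\|$ and $\delta_g(a)=\delta_g(b)$ for all $g\in G$.
\end{lemma}

\begin{proof}
We may assume that $\|a\|\ge\|b\|$ and $\|a\|>0$. Choose $a'\in R^\bullet$ such that $\bb(a')$ arises from $\bb(a)$ by negating every term. Pairing opposite nonzero terms, we see that $aa'$ is a product of $\|a\|$ non-units. Choose $n\in\N$ with $(ba')^n\in S$. Since $(ba')^n\equiv(aa')^n$, it follows from \textbf{(L)} and Proposition \ref{units} that $(ba')^n$ is a product of $n\|a\|$ non-units $u_i$. Hence
\[
2n\|a\|\le\sum_i\|u_i\|=n(\|b\|+\|a\|)\le2n\|a\|.
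\]
So $\|a\|=\|b\|$ and $\|u_i\|=2$ for all $i$. The latter gives $\delta_g(ba')=0$, that is, $\delta_g(b)=-\delta_g(a')=\delta_g(a)$.
\end{proof}

\begin{proposition}\label{rigid}
Suppose that $|G|\ne2$. If $a\equiv b$, then $\bb(a)=\bb(b)$.
\end{proposition}

\begin{proof}
Call $Z\in\mathcal B(G_0)$ \emph{rigid} if $\bb(a)=Z$ and $a\equiv b$ always imply $\bb(b)=Z$. We first show that a zero-sum sequence $Z$ dividing a product $Z_1\cdots Z_k$ of rigid sequences is rigid. Let $\bb(a)=Z$ and $a\equiv b$. Choose $c\in R^\bullet$ with $\bb(ac)=Z_1\cdots Z_k$, and write $ac=a_1\cdots a_k$ with $\bb(a_i)=Z_i$. Take $n\in\N$ with $(bc)^n\in S$. By \textbf{(L)}, $(bc)^n$ is a product of $nk$ elements, consisting of $n$ elements congruent to $a_i$ for each $i$. Therefore $\bb(bc)^n=(Z_1\cdots Z_k)^n=\bb(ac)^n$, and so $\bb(b)=Z$.

It thus suffices to show that every $g\in G_0$ occurs in a rigid sequence.

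\smallskip
\emph{Case 1: $g\ne0$ and $2G\ne0$.} If $2g\ne0$, put $h=g$. Otherwise choose any $h$ with $2h\ne0$. The sequence $Z=g\cdot h\cdot(-g-h)$ has three nonzero terms, so no two of its terms add up to zero. At most one term has order $2$, since otherwise all three would. Let $Z'$ be the subsequence of the terms of order different from $2$. Then $|Z'|\ge2$, and $\delta_k(Z)=\vv_k(Z')$ for each term $k$ of $Z'$.

Let $\bb(a)=Z$ and $a\equiv b$. By Lemma \ref{norm}, $Z'$ divides $\bb(b)$ and $\|b\|=3$. So $\bb(b)$ has exactly three terms, and it equals $Z$ because its sum is zero.

\smallskip
\emph{Case 2: $g\ne0$ and $2G=0$.} We show that $g^2$ is rigid. Assume that $\bb(a)=g^2\ne\bb(b)$ and $a\equiv b$. Since $\|b\|=2$ and $|G|>2$, there is $h\in G\setminus\{0,g\}$ such that $\bb(b)$ is the sequence $0$ or the sequence $h^2$. Choose $c$ with $\bb(c)=h^2(g+h)^2$. Then $ac$ has a divisor $d$ with $\bb(d)=g\cdot h\cdot(g+h)$. Take $n\in\N$ with $(bc)^n\in S$. By \textbf{(L)} and Lemma \ref{norm}, $(bc)^n$ has a divisor $e$ with $\|e\|=3$. This is impossible, because $\|Z\|$ is even for every zero-sum sequence $Z$ over $\{0,h,g+h\}$.

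\smallskip
\emph{Case 3: $g=0$.} Let $\bb(a)$ be the sequence $0$ and let $a\equiv b$. If $\bb(b)\ne\bb(a)$, then $\bb(b)=h(-h)$ with $h\ne0$, by Lemma \ref{norm}. This sequence is rigid by the previous cases and the first paragraph, a contradiction.
\end{proof}

Step 2 of the following proof is adapted from \cite[Proposition 9]{Ra}.

\begin{proposition}\label{assoc}
If $|G|\ne2$, then $\OO\cdot R^\times=R$.
\end{proposition}

\begin{proof}
Let $a$ be an atom of $R$ with $\partial a=P_1\cdots P_k$. We must show that $a\in S$. By \textbf{(L)} and Proposition \ref{rigid}, every multiple $u\in S$ of $a$ has a divisor $d\in S$ with $\bb(d)=\bb(a)$. So it suffices to find such a $u$ for which $\partial a$ is the only divisor of $\partial u$ with class sequence $\bb(a)$.

\smallskip
\emph{Step 1.} If $k=1$, or if $k=2$ and $P_1=P_2$, then $a$ is absolutely irreducible and lies in $S$. If $k=2$ and $[P_1]\ne[P_2]$, then we take for $u$ a power of $a$ lying in $S$.

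\smallskip
\emph{Step 2.} Let $k\ge3$. No term of $\bb(a)$ is zero and no two terms add up to zero. Put $Q_i=P_i$ if $2[P_i]=0$, and otherwise let $Q_i$ be a prime divisor of class $-[P_i]$. By Step 1 there is $u\in S$ with $\partial u=\prod_iP_iQ_i$. Let $g$ be a term of $\bb(a)$. If $2g\ne0$, then no $Q_i$ has class $g$. If $2g=0$, then $\supp(u)$ contains just one prime of class $g$. So $u$ has the required property.

\smallskip
\emph{Step 3.} In the remaining case, $k=2$ and $[P_1]=[P_2]=g$ has order $2$. Choose $h\notin\{0,g\}$ and prime divisors $Q,Q'$ of classes $h$ and $-g-h$. By Step 2, both $P_1QQ'$ and $P_2QQ'$ are divisors of elements of $S$. The product $u$ of these elements has the required property, since neither $Q$ nor $Q'$ has class $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is sufficient because $\mathcal B(G_0)$ is Krull. Conversely, let $\OO$ be transfer Krull and let $\theta$ be as above. Since $R^\times\cap\OO=\OO^\times$, we need only show that $\bb|_{\OO^\bullet}$ is surjective and satisfies \textbf{(T2)}.

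Let $|G|\ne2$. Every element of $R^\bullet$ is congruent to an element of $\OO^\bullet$, so Proposition \ref{rigid} gives surjectivity. If $u\in\OO^\bullet$ and $\bb(u)=Z_1Z_2$ in $\mathcal B(G_0)$, write $u=b_1b_2$ in $R$ with $\bb(b_i)=Z_i$. By \textbf{(L)} and Proposition \ref{rigid}, $u=u_1u_2$ in $\OO$ with $\bb(u_i)=Z_i$. The last assertion of the theorem is Proposition \ref{assoc}.

Let $G=\{0,g\}$ have order $2$. Then $\mathcal B(G_0)$ is freely generated by $g^2$ together with, if $0\in G_0$, the sequence $0$. These generators lie in $\bb(\OO^\bullet)$ by Corollary \ref{basic}(i). By Corollary \ref{basic}(ii), each atom of $\OO$ is mapped to a generator. So \textbf{(T2)} follows by grouping the factors of a factorization into atoms.
\end{proof}

\section{Localizations of transfer Krull orders}

\noindent We now drop the standing assumptions of Sections 3 and 4. As in \cite{Ka98}, we localize at the monoid $\Reg(\OO)$ of nonzero elements of $\OO$ that lie in no member of $\Omega$. Put
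\[
A=\Reg(\OO)^{-1}\OO,\qquad \overline A=\Reg(\OO)^{-1}R .
\]
The ring $A$ is semilocal, so its invertible ideals are principal, and $\overline A$ is its integral closure. Since $\Reg(\OO)$ acts injectively on $R/\OO$, we have
\[
\OO=A\cap R .
\]
A prime divisor of $R$ is \emph{regular} if it meets $\Reg(\OO)$. The others correspond to the prime divisors of $\overline A$.

We call a prime divisor $P$ \emph{admissible} if $P\cap\OO$ is contained in no member of $\Omega$ of height at least $2$. If $P$ is admissible but not regular, then $(P\cap\OO)A$ is a maximal ideal of height one, and so $P\overline A$ is maximal. Regular prime divisors, in particular those with $P+\f=R$, are admissible. Each member of $\Omega$ is an associated prime of a principal ideal of $\OO$. Hence all prime divisors are admissible if $\OO$ satisfies $(S_2)$.

\begin{proposition}\label{inclusion}
Suppose that $|G|\ne2$ and that every nonzero class contains an admissible prime divisor. Then the following are equivalent.
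\begin{itemize}
\item[(i)] $\OO$ is transfer Krull.
\item[(ii)] $\OO\cdot R^\times=R$, and every atom of $A$ is a prime element of $\overline A$.
\item[(iii)] $\OO^\bullet\hookrightarrow R^\bullet$ is a transfer homomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Theorem \ref{main} gives $\OO\cdot R^\times=R$, and so $A\cdot R^\times=\overline A$. Let $x$ be an atom of $A$ and let $P_1\cdots P_m$ be its divisor in $\overline A$, where we view the $P_i$ as prime divisors of $R$. Then $m\ge1$. Assume that $m\ge2$, and put $g=[P_1]$ and $h=[P_2]$.

For each $i$ we complete $k=[P_i]$, by nonzero terms, to a zero-sum sequence $Z_i$ that is not divisible by the two-term sequence $gh$. If $k=0$, we add nothing. If $k\ne0$ and $k(-k)\ne gh$, we take $Z_i=k(-k)$. Otherwise we take $Z_i=k\cdot l\cdot(-k-l)$ with $l\notin\{0,-k\}$. Represent all the added terms by admissible prime divisors, and let $J$ be the product of these.

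No $P_i$ divides $J$. Indeed, suppose that $P_i$ is admissible. Then $\mathfrak m=(P_i\cap\OO)A$ is a maximal ideal that is minimal over $xA$. So $xA$ is the product of an $\mathfrak m$-primary ideal and an ideal comaximal with $\mathfrak m$. Both are invertible, hence principal. As $x$ is an atom, $xA$ is $\mathfrak m$-primary. By Corollary \ref{basic}(iii), all the $P_j$ are then equal. Thus $g=h$, and none of the added terms equals $g$.

Choose $r\in R$ with $\partial r=P_1\cdots P_mJ$. Then $y=r/x\in\overline A$. After multiplying $r$ by a unit of $R$, we have $y\in A$, and hence $r\in A\cap R=\OO$. The prime divisors of $y$ in $\overline A$ are maximal ideals that do not contain $x$. So $x$ and $y$ are comaximal in $\overline A$, and therefore in $A$.

By Theorem \ref{main}, $xy=r=u_1\cdots u_m$ with $u_i\in\OO$ and $\bb(u_i)=Z_i$. At every maximal ideal of $A$, one of $x,y$ is a unit. Localizing, we find that
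\[
xA=\prod_{i=1}^m(xA+u_iA).
\]
The factors are invertible, hence principal, so one of them equals $xA$. For that index, $x$ divides $u_i$ in $A$. Then $gh$ divides $Z_i$, a contradiction. Hence $m=1$.

\smallskip
(ii)$\Rightarrow$(iii). Only \textbf{(T2)} needs proof. Let $u=bc\in\OO^\bullet$ with $b,c\in R$. Up to a unit of $A$, the element $u$ is a product of atoms of $A$, and these are prime in $\overline A$. So $b=\eta b'$, where $b'$ divides $u$ in $A$ and $\eta\in\overline A^\times$. From $\overline A=A\cdot R^\times$ and $\overline A^\times\cap A=A^\times$ we get $\varepsilon\in R^\times$ with $\varepsilon\eta\in A^\times$. Then $\varepsilon b$ and $\varepsilon^{-1}c$ both lie in $A\cap R=\OO$.

\smallskip
(iii)$\Rightarrow$(i) is clear.
\end{proof}

For the case $|G|=2$, let $\mathcal P$ be the set of regular prime divisors, and define
\[
\mathcal I=(A^\bullet)_{\rm red}\times\mathcal F(\mathcal P),\qquad
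\varphi\colon K^\times\to\mathsf q(\mathcal I),\quad x\mapsto\Big(xA^\times,\prod_{P\in\mathcal P}P^{\vv_P(x)}\Big).
\]
Let $\Gamma$ be the cokernel of $\varphi$, written additively. It is generated by the classes of the members of $\mathcal P$. Since $\OO=A\cap R$, the map $\varphi$ identifies $(\OO^\bullet)_{\rm red}$ with the monoid of elements of $\mathcal I$ of class zero.

Each $I=(xA^\times,J)\in\mathcal I$ determines a divisor of $R$, namely $J$ times the divisor of $x$ in $\overline A$. For $I=\varphi(u)$ this is $\partial u$, so we obtain a homomorphism $\Gamma\to G$. Let $\|I\|$ be the value of $\|\cdot\|$ on the class sequence of this divisor. It is positive for $I\ne1$.

\begin{proposition}\label{two}
Suppose that $|G|=2$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\OO$ is transfer Krull.
\item[(ii)] $\Gamma$ is an elementary $2$-group, and the set of nonzero classes of atoms of $\mathcal I$ is a basis of it. Moreover, an atom $I$ of $\mathcal I$ has $\|I\|=2$ if its class is zero, and $\|I\|=1$ otherwise.
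\item[(iii)] $\OO$ is half-factorial.
\end{itemize}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). By Corollary \ref{basic}(ii), every atom $u$ of $\OO$ has $\|u\|=2$. Let $P\in\mathcal P$ have order $n$ in $G$. By Corollary \ref{basic}(i), $P^n=\partial a$ for some $a\in\OO$. This element is a unit of $\overline A$, hence of $A$, so $\varphi(a)=P^n$. Thus $P$ has order $n$ in $\Gamma$ as well. It follows that $\Gamma$ is an elementary $2$-group, generated by the set $E$ of classes of the non-principal members of $\mathcal P$, and $0\notin E$. A minimal linear dependence in $E$ would involve $k\ge3$ classes and would give an atom $u$ of $\OO$ with $\|u\|=k$. So $E$ is a basis.

Let $I$ be an atom of $\mathcal I$. Its class is a sum of $k\ge0$ distinct elements of $E$, represented by $Q_1,\dots,Q_k\in\mathcal P$. No nonempty subproduct of $Q_1\cdots Q_k$ has class zero, so $IQ_1\cdots Q_k$ corresponds to an atom of $\OO$. Hence $\|I\|+k=2$. Since $\|I\|\ge1$, this proves (ii).

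\smallskip
(ii)$\Rightarrow$(iii). Let $u$ be an atom of $\OO$ and factor $\varphi(u)$ into atoms of $\mathcal I$. Their classes form a minimal zero-sum sequence over $\Gamma$. By (ii) it is $0$ or $e^2$ for a basis element $e$, and in both cases $\|u\|=2$. So every factorization of $a\in\OO^\bullet$ has length $\|a\|/2$.

\smallskip
(iii)$\Rightarrow$(i) is clear.
\end{proof}

For monoids with half-factorial root closure, the equivalence of (i) and (iii) is due to Bashir and Reinhart \cite{BR}.

\begin{proof}[Proof of Theorem \ref{explicit}]
By $(S_2)$, the set $\Omega$ consists of the height-one primes containing $\f$. So $\dim A\le1$ and $(A^\bullet)_{\rm red}\simeq\prod_{\p\in\Omega}(\OO_\p^\bullet)_{\rm red}$.

A prime divisor $P\supseteq\f$ is not regular. Indeed, $P$ is minimal over $\f$, so $P=(\f:_Rr)$ for some $r\in R$. Then $P\cap\OO$ is the annihilator of $(rR+\OO)/\OO$, and therefore belongs to $\Omega$. Away from $\f$, the rings $\OO$ and $R$ have the same localizations. Hence $P\mapsto P\cap\OO$ is a bijection $\mathcal P\to\mathfrak X(\OO)\setminus\Omega$, and
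\[
\mathcal I\simeq\coprod_{\p\in\mathfrak X(\OO)}(\OO_\p^\bullet)_{\rm red},\qquad\Gamma\simeq\mathcal C(\OO).
\]
Under this isomorphism, the atoms of $\mathcal I$ are the local atoms up to associates.

In both directions of (1) and (2), just one prime $P$ lies over each $\p\in\mathfrak X(\OO)$. This follows from Corollary \ref{basic}(iii), from (1)(a), or from (2)(b), respectively. A local atom $u\in\OO_\p$ then determines the divisor $P^{\vv_\p(u)}$, and (1) follows from Proposition \ref{inclusion}. As an element of $\mathcal I$, it has $\|u\|=2\vv_\p(u)$ if $P$ is principal, and $\|u\|=\vv_\p(u)$ otherwise. If $\|u\|=1$, then its divisor is not principal, so $[u]\ne0$ holds automatically. Thus (2) follows from Proposition \ref{two}.
\end{proof}

\section{Examples of transfer Krull orders}

\noindent We construct Dedekind domains as intersections of valuation rings, in the spirit of Claborn \cite{Cl} and of Eakin and Heinzer \cite{EH}.

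Embed $K=\Q(X)$ densely in $\Q_3(\sqrt{-1},\sqrt[4]3)$ by sending $X$ to a primitive element over $\Q_3$ that is transcendental over $\Q$. Let $v$ be the induced normalized valuation and $V\subseteq K$ its ring. The residue field is $\mathbb F_9$. Fix a uniformizer $\pi$ with $3/\pi^4\in1+\pi V$, and consider the local orders
\[
A_1=\Z+\pi V,\qquad A_2=\Z+\Z\pi+\pi^2V .
\]
All atoms of $A_1$ have value $1$. The atoms of $A_2$ have value $1$ or $2$, and $\pi^2\eta$ is an atom whenever $\eta\in V$ has residue outside $\mathbb F_3$.

\begin{lemma}\label{realize}
Let $A\in\{A_1,A_2\}$. Let $\Gamma$ be a finite abelian group with $4\Gamma=0$, generated by a subset $E$, and let $\chi\colon K^\times\to\Gamma$ be a homomorphism vanishing on $A^\times$ and on $3$. Then there is an order $\OO$ in a Dedekind domain $R$ with quotient field $K$, with the following properties.
\begin{itemize}
\item[(i)] $2\in R^\times$, $R/\f$ is finite, just one prime $\p$ of $\OO$ contains $\f$, and $\OO_\p=A$.
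\item[(ii)] There is an isomorphism $\Pic(\OO)\simeq\Gamma$ under which an atom $u\in A$ has class $\chi(u)$, and $E$ is the set of classes of the maximal ideals other than $\p$.
\item[(iii)] $\Cl(R)\simeq\Gamma/\chi(V^\times)$, and $\OO\cdot R^\times=R$ if and only if $\chi(V^\times)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We build a set $W$ of discrete valuations $w$ of $K$, each with a label $e_w\in E$, and a set $\Phi$ of irreducible polynomials in $\Q[X]$. Both sets start empty and are finite at each stage. The valuations have distinct residue characteristics $p\ge5$, and $w(p)=4$. Call $f\in K^\times$ \emph{balanced} if
\[
\chi(f)+\sum_{w\in W}w(f)e_w=0 .
\]
Nonzero rational numbers are always balanced. A polynomial will be balanced when it enters $\Phi$, and all later valuations will vanish on it. We alternate between two steps.

\emph{Step A.} Let $f$ be irreducible and not a scalar multiple of a member of $\Phi$. It has a root $a\in\Z$ modulo infinitely many primes $p$. For large $p$, this root is simple and is not a root of any member of $\Phi$. Embed $K$ in $\Q_p(\sqrt[4]p)$ by $X\mapsto a+\varpi$, where $\varpi$ is a uniformizer that is transcendental over $\Q$. This gives a valuation $w$ with $w(f)=1$ that vanishes on $\Phi$. Add finitely many such valuations to $W$, using every label at least once, in such a way that $f$ becomes balanced. Then add $f$ to $\Phi$.

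\emph{Step B.} Let $x\in K^\times$ and $(m_w)\in\Z^W$ satisfy $\chi(x)+\sum m_we_w=0$. Fix $d\ge8$ greater than the degrees of all members of $\Phi$. We seek $f\in\Q[X]$ of degree $d$ such that $f/x\in1+\pi^2V$, $w(f)=m_w$ for all $w\in W$, and $f$ is an Eisenstein polynomial at one further prime. These are nonempty open conditions on the coefficient vector in $\Q_p^{d+1}$ for distinct primes $p$. So $f$ exists by weak approximation. It is irreducible and balanced, and we add it to $\Phi$.

Only countably many tasks arise. We can thus arrange that every irreducible polynomial has a scalar multiple in $\Phi$, and that every datum for Step B, extended by zeros, is eventually treated. In the limit, every $f\in K^\times$ is balanced and has $w(f)=0$ for almost all $w$. Moreover, the sequence
\begin{equation}\label{exact}
K^\times\longrightarrow K^\times/A^\times\oplus\Z^{(W)}\longrightarrow\Gamma\longrightarrow0
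\end{equation}
is exact, where the second map is $(xA^\times,(m_w))\mapsto\chi(x)+\sum m_we_w$.

Let $R$ be the intersection of $V$ and the valuation rings of all $w\in W$. It is a Krull domain. For each prime number $p$, the localization $\Z_{(p)}R$ is the ring of residue characteristic $p$ in this family, or $K$ if there is none. So $R$ is a Dedekind domain with quotient field $K$, whose maximal ideals are the centers of $v$ and of the $w$. Let $P$ be the center of $v$. The ring $\OO=A\cap R$ contains $P^2$ and has finite index in $R$, so it is an order by the Eakin--Nagata theorem. Since $\Z_{(3)}\OO=A$, we obtain (i).

Now \eqref{exact} gives (ii) and the formula for $\Cl(R)$. It also shows that $\chi(V^\times)=0$ if and only if $V^\times=A^\times R^\times$. As $\pi\in A$, this is equivalent to $\OO\cdot R^\times=R$.
\end{proof}

\begin{example}\label{ex1}
Let $\Gamma$ be an elementary $2$-group with basis $e_1,e_2$. Take $A=A_1$ and $E=\{0,e_1,e_2\}$. Put $\chi(\pi)=e_1$. For $\eta\in V^\times$, put $\chi(\eta)=0$ if the residue of $\eta$ is a square in $\mathbb F_9$, and $\chi(\eta)=e_1+e_2$ otherwise. Lemma \ref{realize} gives an order of finite index with $|\Cl(R)|=2$, and both classes contain prime ideals coprime to $\f$. By Theorem \ref{explicit}(2), $\OO$ is half-factorial. However, $|\Pic(\OO)|=4$ and $\OO\cdot R^\times\ne R$.
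\end{example}

\begin{example}\label{ex2}
Let $\Gamma=\langle g\rangle$ have order $4$. Take $A=A_2$, $E=\{0,g,2g\}$ and $\chi(x)=2v(x)g$. Then $\Cl(R)\simeq\Gamma$, and $3g$ is the only class without prime divisors. The additive function
\[
\ell(xA^\times,(m_w))=\frac{v(x)}2+\sum_{w\in W}\frac{m_w}{\ord(e_w)}
\]
takes the value $1/\ord([u])$ at each local atom $u$. The minimal zero-sum sequences over $E$ are $0$, $g^4$, $g^2(2g)$ and $(2g)^2$. So $\ell$ equals $1$ on all atoms of $\OO$. Thus $\OO$ is half-factorial, and hence transfer Krull.

Let $x$ be an atom of $A$ with $v(x)=2$, and let $Q$ be a prime of class $g$. There is $u\in\OO$ with $\varphi(u)=(xA^\times,Q^4)$, and $\bb(u)=(g^2(2g))^2$. A lift of this factorization to $\OO$ would split $x$. So $\bb|_{\OO^\bullet}$ is not a transfer homomorphism.
\end{example}

\begin{example}\label{ex3}
Apply Lemma \ref{realize} with $A=A_2$, $\Gamma=E=\{0,g\}$ and $\chi(x)=v(x)g$. Call the resulting rings $\OO_0\subseteq D$, and let $P$ be the center of $v$ in $D$. Let $\sigma$ be the involution of the regular ring $R'=D[[Y_1,Y_2]]$ that negates both variables, and put
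\[
R=R'^{\sigma},\qquad\OO=\{r\in R\mid r(0)\in\OO_0\}.
\]
Then $R$ is a Noetherian normal domain, $\OO$ is an order of finite index in it, and $\OO\cdot R^\times=R$. We show that $|\Cl(R)|=4$, that every nonzero class contains a prime divisor, and that $\OO$ is transfer Krull, although $\OO^\bullet\hookrightarrow R^\bullet$ is not a transfer homomorphism.

\emph{The class group.} Since $2$ is a unit, $R\subseteq R'$ is unramified wherever $Y_1$ or $Y_2$ is invertible, and hence in height one. So the divisors of $R$ correspond to the $\sigma$-invariant invertible fractional ideals of $R'$. As $\Pic(R')=\Pic(D)$, such an ideal has the form $fJR'$ with $J$ a fractional ideal of $D$. Here $\varepsilon=\sigma(f)/f$ is a unit of $R'$ with $\varepsilon(0)=\pm1$. Replacing $f$ by its associate $f+\varepsilon(0)\sigma(f)$, we get $\sigma(f)=\pm f$. The sign depends only on the ideal, because $\sigma$ negates no unit. The divisor is principal exactly when $J$ is principal and the sign is $+$. Hence $\Cl(R)\simeq\Cl(D)\times\{\pm\}$.

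Write $P=(a_1,a_2)$. The three nonzero classes are represented by
\[
PR',\qquad Y_1R',\qquad(a_1Y_1+a_2Y_2)P^{-1}R'.
\]
These ideals are prime. For the last one, the quotient is the completed symmetric algebra of an invertible $D$-module.

\emph{The transfer property.} Let $\mathfrak Q$ be a prime divisor of $R$ whose ideal of constant terms $\mathfrak Q(0)\subsetneq D$ is nonzero. Averaging over $\sigma$ shows that the corresponding ideal of $R'$ has the same constant terms. So $\mathfrak Q$ has class $([\mathfrak Q(0)],+)$, and for $r\in R$ with $r(0)\ne0$ we have $r(0)D=\prod\mathfrak Q(0)^{\vv_{\mathfrak Q}(r)}$. The domain $R/\mathfrak Q$ is complete with respect to the kernel of $R/\mathfrak Q\to D/\mathfrak Q(0)$. Idempotents therefore lift, so $\mathfrak Q(0)$ is a power of a prime ideal.

Let $u=bc\in\OO^\bullet$ with $b,c\in R$ and $v(b(0))\le v(c(0))$. Choose $\varepsilon\in D^\times$ with $\varepsilon b\in\OO$. If $v(b(0))=0$ or $v(c(0))\ge2$, then also $\varepsilon^{-1}c\in\OO$. Otherwise both values equal $1$. Then $b$ has a prime divisor $\mathfrak P$ with $\mathfrak P(0)=P$. Since $P$ is not principal, $c$ has a prime divisor $\mathfrak Q$ such that $\mathfrak Q(0)$ is non-principal and coprime to $P$. Both have class $(g,+)$. Exchanging them gives $u=b'c'$ with $\bb(b')=\bb(b)$ and $v(b'(0))=0$, which is a case already treated. So $\bb|_{\OO^\bullet}$ is a transfer homomorphism.

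\emph{The inclusion.} Let $Q\ne P$ be a non-principal prime of $D$. As in the final remark of \cite{Ra}, take $u\in\OO_0$ with $uD=P^2Q^2$ that is an atom of $A_2$, and write $u=bc$ with $bD=cD=PQ$. If $\varepsilon b,\varepsilon^{-1}c\in\OO$ for some $\varepsilon\in R^\times$, then their constant terms would split $u$ in $A_2$. Hence \textbf{(T2)} fails for the inclusion.
\end{example}

\noindent\textbf{Remark.} Finiteness of $R$ over $\OO$ enters the proof of Theorem \ref{main} only through Proposition \ref{units}. Let $\OO$ be any Noetherian domain whose integral closure $R$, a Krull domain by the Mori--Nagata theorem, has a prime divisor in every nonzero class. If $\OO$ is transfer Krull, define $T$ as in Section 3. On $T^{-1}R$, the map $\theta$ is trivial exactly on the units. By Nagata's theorem (\cite[Corollary 7.2]{Fo}), every nonzero class of $T^{-1}R$ contains a prime divisor. So Lemma \ref{abs}, Corollary \ref{basic}(i),(ii) and Section 4 apply with $T^{-1}R$ in place of $R$. Consequently, $\OO$ is transfer Krull if and only if the block homomorphism of some localization of $R$ restricts to a transfer homomorphism on $\OO^\bullet$. We do not know whether a proper localization is ever needed.

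\begin{thebibliography}{99}

\bibitem{BP}
A.~Bashir and M.~Pompili, \emph{On transfer homomorphisms in commutative rings with zero-divisors}, arXiv:2502.09418.

\bibitem{BR}
A.~Bashir and A.~Reinhart, \emph{On transfer Krull monoids}, Semigroup Forum \textbf{105} (2022), 73--95.

\bibitem{Cl}
L.~Claborn, \emph{Specified relations in the ideal group}, Michigan Math. J. \textbf{15} (1968), 249--255.

\bibitem{EH}
P.~Eakin and W.~Heinzer, \emph{More noneuclidian PID's and Dedekind domains with prescribed class group}, Proc. Amer. Math. Soc. \textbf{40} (1973), 66--68.

\bibitem{Fo}
R.M.~Fossum, \emph{The Divisor Class Group of a Krull Domain}, Springer, 1973.

\bibitem{GH}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol. 278, Chapman \& Hall/CRC, 2006.

\bibitem{GZ}
A.~Geroldinger and Q.~Zhong, \emph{Factorization theory in commutative monoids}, Semigroup Forum \textbf{100} (2020), 22--51.

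\bibitem{Ka98}
F.~Kainrath, \emph{A note on quotients formed by unit groups of semilocal rings}, Houston J. Math. \textbf{24} (1998), no.~4.

\bibitem{Ka99}
F.~Kainrath, \emph{The distribution of prime divisors in finitely generated domains}, Manuscripta Math. \textbf{100} (1999), 203--212.

\bibitem{Kap}
I.~Kaplansky, \emph{Commutative Rings}, revised edition, University of Chicago Press, 1974.

\bibitem{Ra0}
B.~Rago, \emph{A characterization of half-factorial orders in algebraic number fields}, Acta Arith. \textbf{217} (2025), 1--17.

\bibitem{Ra}
B.~Rago, \emph{A characterization of transfer Krull orders in Dedekind domains with torsion class group}, arXiv:2411.00271.

\bibitem{Sm}
D.~Smertnig, \emph{Sets of lengths in maximal orders in central simple algebras}, J. Algebra \textbf{390} (2013), 1--43.

\end{thebibliography}
\end{document}
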